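\documentclass[a4paper,english]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}

\title{Multithreshold multipartite graphs with parts of size at least five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{threshold number} of a graph is the least number of real thresholds for which the vertices can be given real ranks so that two vertices are adjacent exactly when their rank sum reaches an odd number of the thresholds.
For the complete $n$-partite graph with parts of size $s$, Kittipassorn and Sumalroj computed this number for $s=3,4$, where it has order $n^{1/3}$, and asked about $s\geq5$. Chen and Hao showed that it equals $2n-2$ for $s>n$.
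We prove that for $s=5,6$ its order lies between $n^{4/11}$ and $n^{2/5}$, so the cube root behavior ends at $s=4$. For every fixed $s$ it is $o(\sqrt n)$, and the exponent in our lower bound tends to $1/e$ as $s$ grows.
We also determine the exact value for all $s\geq Cn\exp(-c(\log n)^{1/9})$.
\end{abstract}

\section{Introduction}

Threshold graphs go back to Chv\'atal and Hammer~\cite{C}. One of their many descriptions is that the vertices can be labeled with real numbers in such a way that the edges are the pairs whose labels add up to at least a fixed number.

Jamison and Sprague~\cite{JS} allowed several thresholds. Given real numbers $\theta_1<\dots<\theta_k$ and a real \emph{rank} $r_v$ for every vertex $v$, join two distinct vertices $u$ and $v$ when the \emph{rank sum} $r_u+r_v$ is at least $\theta_i$ for an odd number of indices $i$. The graphs obtained in this way are the \emph{$k$-threshold graphs}. Every graph $G$ arises for some $k$, and the least such $k$ is its \emph{threshold number} $\Theta(G)$. Deleting vertices never increases $\Theta$.

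Write $K_{s_1,\dots,s_n}$ for the complete multipartite graph with parts of sizes $s_1,\dots,s_n$. If all the sizes equal $s$, we shorten this to $K_{n\times s}$; the complement is then the union $nK_s$ of $n$ disjoint cliques.

\begin{prob}[Jamison and Sprague~\cite{JS}]\label{prob}
Find $\Theta(K_{s_1,\dots,s_n})$.
\end{prob}

The answer is known at the two ends of the range of part sizes. Chen and Hao treated large parts.

\begin{thm}[Chen and Hao~\cite{CH}]\label{CH}
If $n\geq2$ and $s_1,\dots,s_n\geq n+1$, then
\begin{equation}\label{formula}
\Theta(K_{s_1,\dots,s_n})=2n-2\quad\text{and}\quad\Theta(K^c_{s_1,\dots,s_n})=2n-1.
\end{equation}
\end{thm}

At the other end, Puleo~\cite{P} gave a lower bound of order $n^{1/3}$ for $\Theta(nK_3)$, and Kittipassorn and Sumalroj settled parts of sizes $3$ and $4$.

\begin{thm}[Kittipassorn and Sumalroj~\cite{KS}]\label{KS}
Let $f_3(m)=m+\binom m3$ and $f_4(m)=m+\binom{\lfloor m/2\rfloor}3+\binom{\lceil m/2\rceil}3$. For $s\in\{3,4\}$ and $n\geq1$,
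\[
\Theta(K_{(n+1)\times s})-1=\Theta(nK_s)=
\begin{cases}
2m-1&\text{if } n=f_s(m-1)+1,\\
2m&\text{if } f_s(m-1)+1<n\leq f_s(m).
\end{cases}
\]
\end{thm}

Wang~\cite{W} extended the case $s=3$ to arbitrary parts of size at most $3$. The case $s\geq5$ is posed as a problem in~\cite{KS}. For fixed $s\geq5$, the theorems above only place the order of $\Theta(K_{n\times s})$ between $n^{1/3}$ and $n$, and we know of no better bounds in the literature.

Our first result improves both bounds by a power of $n$, for every $s\geq5$. It involves a strictly decreasing sequence
\[
\gamma_1=3,\quad\gamma_2=\frac{11}4,\quad\gamma_3=\frac{49}{18},\quad\gamma_4=\frac{87}{32},\quad\dots,\qquad\lim_{k\to\infty}\gamma_k=e,
\]
which is defined by the recursion~\eqref{rec} below.

\begin{thm}\label{MainSmall}
For every $k\geq1$ there are constants $c_k,C_k>0$ with the following property. If $s\in\{2k+1,2k+2\}$, $n\geq2$ and $G$ is $K_{n\times s}$ or $nK_s$, then
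\[
c_k\,n^{1/\gamma_k}\leq\Theta(G)\leq C_k\,n^{k/(2k+1)}.
\]
In particular, $c_2\,n^{4/11}\leq\Theta(G)\leq C_2\,n^{2/5}$ for $s=5,6$.
\end{thm}

For $k=1$ both exponents are $1/3$, as in Theorem~\ref{KS}. For $k\geq2$ they differ, so we do not obtain exact values for fixed $s\geq5$. Our second result does give exact values, in a range that includes parts much smaller than $n$. Let $R(n)$ be the largest size of a subset of $[n]=\{1,\dots,n\}$ that is \emph{progression-free}, that is, has no three distinct elements in arithmetic progression.

\begin{thm}\label{MainLarge}
There is an absolute constant $C$ such that the following hold for $n\geq2$ and $s=\min\{s_1,\dots,s_n\}$.
\begin{enumerate}[(i)]
\item The equalities~\eqref{formula} hold if $s\geq(n+3)/2$ or $s\geq Cn\,(R(n)/n)^{1/36}$.
\item If $\varepsilon>0$ is fixed and $s\geq n^{1-1/e+\varepsilon}$, then both threshold numbers in~\eqref{formula} are $(2-o(1))n$ as $n\to\infty$.
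\item If $n\geq9$ and $s_i\leq\frac12n^{\log_32}$ for all $i$, then both equalities in~\eqref{formula} fail.
\end{enumerate}
\end{thm}

Refining work of Kelley and Meka~\cite{KM}, Bloom and Sisask~\cite{BS} proved that $R(n)\leq n\exp(-c(\log n)^{1/9})$ for some $c>0$ (see~\cite{Ra} for a further improvement). Hence, with a smaller $c$, the hypothesis $s_i\geq n+1$ of Theorem~\ref{CH} can be relaxed to
\[
s_i\geq Cn\exp\bigl(-c(\log n)^{1/9}\bigr).
\]

As in~\cite{KS,P}, we color each edge of $nK_s$ by the interval between thresholds that contains its rank sum. Those papers count the color patterns of triangles. Our additional observation is that the colors on any path $xuy$ locate the difference $r_x-r_y$, so different paths with the same ends carry common information. We measure this with entropy, in the spirit of the sum-difference arguments of Katz and Tao~\cite{KT} and Ruzsa~\cite{Ru2}. For Theorem~\ref{MainLarge}$(i)$, we show that a failure of~\eqref{formula} produces a large progression-free set with a small sumset.

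Theorem~\ref{MainSmall} is proved in Section~\ref{sec-small} and Theorem~\ref{MainLarge} in Section~\ref{sec-large}. Section~\ref{sec-conclusion} lists what remains open.

\section{Threshold numbers of $K_{n\times s}$ and $nK_s$}\label{sec-small}

The proof of Theorem~\ref{MainSmall} uses seven lemmas. Lemma~\ref{models} replaces thresholds by colors, and Lemma~\ref{reserve} disposes of the cliques that are not properly colored. The remaining cliques are counted in Lemma~\ref{count}, which is the main step and relies on Lemmas~\ref{difference} and~\ref{common}. Lemma~\ref{limit} identifies the limit of the exponents, and Lemma~\ref{signs} gives the upper bound.

An \emph{$m$-model} of a graph $G$ consists of a rank assignment $r$ and pairwise disjoint bounded open intervals $I_1,\dots,I_m$, listed from left to right, such that distinct vertices $u,v$ are adjacent if and only if $r_u+r_v\in I_1\cup\dots\cup I_m$. The \emph{color} $c(uv)$ of an edge is the index of the interval containing its rank sum. Some colors may be unused. Let $\mu(G)$ be the least $m$ for which $G$ has an $m$-model. Since there are only finitely many rank sums, allowing intervals of any other kind, including points and half-lines, does not change $\mu(G)$.

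\begin{lem}\label{models}
Let $G$ be a graph, let $s,s'\geq1$, and let $\cup$ denote disjoint union.
\begin{enumerate}[(i)]
\item $2\mu(G)-1\leq\Theta(G)\leq2\mu(G)$ and $2\mu(G)-2\leq\Theta(G^c)\leq2\mu(G)+1$.
\item $\mu(G\cup K_s)\leq\mu(G)+1$, $\ \Theta(G\cup K_s)\leq2\mu(G)+1$ and $\Theta((G\cup K_s\cup K_{s'})^c)\leq2\mu(G)+2$.
\end{enumerate}
\end{lem}

\begin{proof}
$(i)$ Any $k$ thresholds cut the line into $\lceil k/2\rceil$ intervals for edges and $\lfloor k/2\rfloor+1$ intervals for nonedges. This gives the lower bounds. Conversely, take a $\mu(G)$-model and shrink its intervals slightly, so that their endpoints are distinct and are not rank sums. These endpoints serve as thresholds for $G$. One more threshold, placed below everything, turns $G$ into $G^c$.

$(ii)$ Start from the same model and let $M$ be large. Give rank $2M$ to the vertices of $K_s$ and rank $-M$ to those of $K_{s'}$. The new edges have rank sums $4M$ and $-2M$, and the new nonedges have rank sums $2M+O(1)$, $M$ and $-M+O(1)$. For the three inequalities we add, respectively, a short interval around $4M$, the threshold $3M$, and the two thresholds $-3M/2$ and $3M$.
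\end{proof}

Consider an $m$-model of $nK_s$ with $s\geq3$. By a \emph{clique} we mean one of the $n$ components. A clique is \emph{proper} if any two of its edges with a common vertex have different colors, and \emph{improper} otherwise. If $vw$ is an edge of a proper clique, then
\begin{equation}\label{private}
r_{v'}+r_w\notin I_{c(vw)}\quad\text{for every vertex } v'\notin\{v,w\}\text{ of }nK_s,
\end{equation}
because $v'w$ is a nonedge or an edge of another color.

In each improper clique, fix a triangle $zz'w$ with $c(zw)=c(z'w)$ and $r_z\leq r_{z'}$. We call $zz'$ the \emph{base} of the clique and say that the clique \emph{reserves} the color $c(zz')$. Part $(ii)$ of the next lemma is due to Kittipassorn and Sumalroj~\cite{KS}. We derive it from part $(i)$, which is needed again in Section~\ref{sec-large}.

\begin{lem}\label{reserve}
\begin{enumerate}[(i)]
\item If $zz'$ is the base of an improper clique, then no vertex outside this clique has its rank in $[r_z,r_{z'}]$.
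\item Different improper cliques reserve different colors.
\end{enumerate}
\end{lem}

\begin{proof}
If $r_z\leq r_v\leq r_{z'}$, then $r_v+r_w\in I_{c(zw)}$, so $v$ lies in the clique of $w$. This proves $(i)$. It follows that two bases $zz'$ and $yy'$ span disjoint intervals, say $r_z\leq r_{z'}<r_y\leq r_{y'}$. The rank sum of the nonedge $z'y$ then lies between those of $zz'$ and $yy'$, so these two edges have different colors.
\end{proof}

Thus at most $m$ cliques are improper. For proper cliques we use the following variant of Puleo's lemma~\cite{P} that triangles in different cliques have different color patterns. Here $I-J=\{\xi-\zeta:\xi\in I,\ \zeta\in J\}$.

\begin{lem}\label{difference}
Let $xyu$ be a triangle in a proper clique, and let $x'y'$ be an edge of color $c(xy)$ that has no vertex in common with it. Then the interval $I_{c(xu)}-I_{c(yu)}$ contains $r_x-r_y$ but not $r_{x'}-r_{y'}$.
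\end{lem}

\begin{proof}
The first assertion holds since $r_x-r_y=(r_x+r_u)-(r_y+r_u)$.

If $r_{x'}-r_x$ and $r_{y'}-r_y$ were both nonnegative or both nonpositive, then $r_{x'}+r_y$ would lie between the rank sums of $xy$ and $x'y'$, contrary to~\eqref{private}. By symmetry, assume that $r_{x'}>r_x$ and $r_{y'}<r_y$. Then~\eqref{private} shows that $r_{x'}+r_u$ is larger than every point of $I_{c(xu)}$ and that $r_{y'}+r_u$ is smaller than every point of $I_{c(yu)}$. Hence $r_{x'}-r_{y'}$ is larger than every point of $I_{c(xu)}-I_{c(yu)}$.
\end{proof}

We write $H$ for Shannon entropy and take logarithms to base $2$. We use its standard properties (see~\cite{CT}), in particular \emph{submodularity}: if $W$ is a function of $X$ and also a function of $Y$, then $H(X,Y)+H(W)\leq H(X)+H(Y)$.

Suppose that $s\geq h=2k+1$, where $k\geq1$, and that there are $p\geq1$ proper cliques. Let $t=\lfloor s/h\rfloor$, and fix disjoint sets $V_1,\dots,V_h$, each consisting of exactly $t$ vertices from every proper clique. Choose a proper clique uniformly at random. Inside it, choose $x_i\in V_i$ uniformly and independently for $i\in[h]$, and let $C_{ij}=c(x_ix_j)$. Any $a\geq1$ of the $x_i$ have joint entropy $\log(pt^a)$. As the clique is proper, $x_i$ and $C_{ij}$ determine $x_j$.

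We now round $r_{x_i}-r_{x_j}$ to a variable $Z_{ij}$. The rounding is fine enough that $Z_{ij}$ and $C_{ij}$ nearly determine the edge $x_ix_j$, and coarse enough that the colors on any path $x_ix_\ell x_j$ nearly determine $Z_{ij}$.

\begin{lem}\label{common}
For all distinct $i,j\in[h]$ there is a function $Z_{ij}=Z_{ji}$ of $(x_i,x_j)$ such that
\begin{enumerate}[(i)]
\item $H(x_i,x_j\mid Z_{ij},C_{ij})\leq1$;
\item for every $\ell\in[h]\setminus\{i,j\}$ and every $\varepsilon>0$,
\[
H(Z_{ij}\mid C_{i\ell},C_{j\ell})\leq\varepsilon\bigl(\log m-H(x_i,x_j\mid Z_{ij})\bigr)+O_\varepsilon(1).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Assume that $i<j$. Put the $N=pt^2$ edges $xy$ with $x\in V_i$ and $y\in V_j$ in positions $1,\dots,N$, in nondecreasing order of the difference $r_x-r_y$. For a position $\nu$, let $\nu^-<\nu<\nu^+$ be the nearest positions holding edges of the same color. If there is no such position on the left, or on the right, take $\nu^-=0$ or $\nu^+=N+1$, respectively. Define
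\[
\kappa(\nu)=\lfloor\log(\nu^+-\nu^-)\rfloor,\qquad Z(\nu)=\bigl(\kappa(\nu),\lfloor\nu/2^{\kappa(\nu)}\rfloor\bigr).
\]
From now on $\nu$ is the position of $x_ix_j$, which is uniform on $[N]$. We set $\kappa=\kappa(\nu)$ and $Z_{ij}=Z(\nu)$.

$(i)$ If three positions $\nu_1<\nu_2<\nu_3$ had the same color and the same value of $Z$, then
\[
2^{\kappa(\nu_2)}\leq\nu_2^+-\nu_2^-\leq\nu_3-\nu_1<2^{\kappa(\nu_2)},
\]
which is absurd. So $Z_{ij}$ and $C_{ij}$ leave at most two possibilities for the edge.

$(ii)$ The positions whose differences lie in $I_{C_{i\ell}}-I_{C_{j\ell}}$ form a set of consecutive integers determined by $C_{i\ell}$ and $C_{j\ell}$. Every other listed edge of color $C_{ij}$ is disjoint from the triangle $x_ix_jx_\ell$. By Lemma~\ref{difference}, our set therefore contains $\nu$ but neither $\nu^-$ nor $\nu^+$, so it has fewer than $2^{\kappa+1}$ elements. Once $\kappa$ is also known, at most three values of $\lfloor\nu/2^\kappa\rfloor$ are possible. Thus
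\[
H(Z_{ij}\mid C_{i\ell},C_{j\ell})\leq H(\kappa)+\log3.
\]
To bound $H(\kappa)$, apply Gibbs' inequality with the distribution on the integers $y$ whose weights are proportional to $2^{-\varepsilon|y-\log m|}$. This gives
\[
H(\kappa)\leq\varepsilon\,\mathbb E|\kappa-\log m|+O_\varepsilon(1).
\]
The sum of $\nu^+-\nu^-$ over the positions of any one color is at most $2N$, so $\mathbb E\,2^\kappa\leq2m$. Since $|y|\leq-y+2\cdot2^y$ for all real $y$, we get
\[
\mathbb E|\kappa-\log m|\leq\log m-\mathbb E\kappa+4.
\]
Finally, $Z_{ij}$ leaves at most $2^\kappa$ possibilities for $\nu$, so $H(x_i,x_j\mid Z_{ij})\leq\mathbb E\kappa$. Together these inequalities prove $(ii)$.
\end{proof}

The exponents are defined as follows. Given $k\geq1$, let $\lambda_{k+1}=1$ and
\begin{equation}\label{rec}
\lambda_a=\max\left\{\frac{2+\lambda_{a+1}}{a+1+\lambda_{a+1}},\ \frac{\lambda_{a+1}}{1+\lambda_{a+1}}\right\}\quad\text{for }2\leq a\leq k,\qquad\gamma_k=2+\lambda_2.
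\end{equation}
All the $\lambda_a$ lie in $(0,1]$. The first term attains the maximum exactly when $(a-2)\lambda_{a+1}\leq2$.

\begin{lem}\label{count}
Let $k\geq1$ and $s\geq2k+1$. An $m$-model of $nK_s$ has $O_k\bigl((m/s)^{\gamma_k}\bigr)$ proper cliques.
\end{lem}

\begin{proof}
We may assume that there is a proper clique, and we use the notation above. For disjoint $A,B\subseteq[h]$, let $F_{A,B}$ be the collection of all $C_{ij}$ with $i\in A$ and $j\in B$, together with all $Z_{ij}$ with $i,j$ both in $A$ or both in $B$. For $a,b\geq0$ with $1\leq a+b\leq h$, let $H_{a,b}$ be the average of $H(F_{A,B})$ over all choices with $|A|=a$ and $|B|=b$, and put
\[
D_{a,b}=\log(pt^{a+b-1})-H_{a,b}.
\]
Note that $D_{a,b}=D_{b,a}$. Let $\eta\geq0$ be the average of $H(Z_{ij}\mid C_{i\ell},C_{j\ell})$ over distinct $i,j,\ell$, and let $\Delta$ be the average of $\log m-H(x_i,x_j\mid Z_{ij})$ over distinct $i,j$. Directly from the definitions,
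\begin{equation}\label{start}
D_{1,0}=\log p,\qquad D_{1,0}-D_{1,1}\leq\log(m/t),\qquad D_{2,0}=\log(m/t)-\Delta.
\end{equation}

\begin{claim}
For $a\geq1$ and $b\geq0$, the following hold whenever all their terms are defined:
\begin{align}
D_{a,b+1}&\leq D_{a,b},\label{mono}\\
2D_{a,b+1}&\leq D_{a,b}+D_{a,b+2}+\eta,\label{convex}\\
D_{a+1,0}&\leq D_{a,0}-D_{a,1}+1.\label{split}
\end{align}
\end{claim}

\begin{proof}[Proof of Claim]
Take disjoint $A,B$ of sizes $a,b$, an index $i\in A$, and distinct indices $j,j'\notin A\cup B$ as needed. In each case we prove an inequality whose average over these choices is the stated one.

Given all $x_\ell$ with $\ell\in A\cup B$, the color $C_{ij}$ is uniform on $t$ values. Hence $H(F_{A,B\cup\{j\}})\geq H(F_{A,B})+\log t$, which gives~\eqref{mono}.

The collection $F_{A,B\cup\{j,j'\}}$ consists of $F_{A,B\cup\{j\}}$, $F_{A,B\cup\{j'\}}$ and $Z_{jj'}$. By submodularity,
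\[
H(F_{A,B\cup\{j,j'\}})\leq H(F_{A,B\cup\{j\}})+H(F_{A,B\cup\{j'\}})-H(F_{A,B})+H(Z_{jj'}\mid C_{ij},C_{ij'}),
\]
which gives~\eqref{convex}.

The collections $F_{A\cup\{j\},\emptyset}$ and $F_{A,\{j\}}$ together contain $Z_{ij}$ and all $C_{\ell j}$ with $\ell\in A$. Given both, $x_j$ has entropy at most $1$ by Lemma~\ref{common}$(i)$, and it determines every $x_\ell$ with $\ell\in A$. So the joint entropy of the two collections is at least $\log(pt^{a+1})-1$. Each of them contains $F_{A,\emptyset}$, and therefore
\[
H(F_{A\cup\{j\},\emptyset})+H(F_{A,\{j\}})\geq H(F_{A,\emptyset})+\log(pt^{a+1})-1,
\]
which gives~\eqref{split}.
\end{proof}

Write $X\lesssim Y$ if $X\leq Y+O_k(\eta+1)$. For $a\geq1$ and $0\leq b\leq h-a$, let
\[
g_a(b)=D_{a,b}+\eta\binom{a+b}2,
\]
and extend $g_a$ to the real interval $[0,h-a]$ by linear interpolation. By~\eqref{convex}, $g_a$ is convex. By~\eqref{mono}, $g_a(b')\lesssim g_a(b)$ for real $b\leq b'$. We show by downward induction that
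\begin{equation}\label{induction}
g_a(a-1)\lesssim\lambda_a\,g_a(0)\qquad\text{for }2\leq a\leq k+1.
\end{equation}
The case $a=k+1$ follows from~\eqref{mono}, as $\lambda_{k+1}=1$. Let $2\leq a\leq k$ and write $\lambda=\lambda_{a+1}$. Symmetry, the induction hypothesis and~\eqref{split} give
\[
g_a(a+1)=g_{a+1}(a)\lesssim\lambda\,g_{a+1}(0)\lesssim\lambda\bigl(g_a(0)-g_a(1)\bigr).
\]
Put $\beta=(a+1+\lambda)/(1+\lambda)$. By convexity,
\[
g_a(\beta)\leq\frac{g_a(a+1)+\lambda\,g_a(1)}{1+\lambda}\lesssim\frac{\lambda}{1+\lambda}\,g_a(0).
\]
If $(a-2)\lambda>2$, then $\beta<a-1$, and so $g_a(a-1)\lesssim g_a(\beta)\lesssim\lambda_ag_a(0)$. If $(a-2)\lambda\leq2$, then $\beta\geq a-1$, and convexity on $[0,\beta]$ yields
\[
g_a(a-1)\leq\Bigl(1-\frac{a-1}\beta\Bigr)g_a(0)+\frac{a-1}\beta\,g_a(\beta)\lesssim\frac{2+\lambda}{a+1+\lambda}\,g_a(0)=\lambda_ag_a(0).
\]
This proves~\eqref{induction}.

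Now combine~\eqref{convex} for $(a,b)=(1,0)$, \eqref{induction} for $a=2$, and~\eqref{start}:
\[
\log p\lesssim2(D_{1,0}-D_{1,1})+D_{2,1}\lesssim2\log(m/t)+\lambda_2D_{2,0}=\gamma_k\log(m/t)-\lambda_2\Delta.
\]
That is, $\log p\leq\gamma_k\log(m/t)-\lambda_2\Delta+M(\eta+1)$ for some $M>0$ depending only on $k$. Averaging Lemma~\ref{common}$(ii)$ with $\varepsilon=\lambda_2/M$ gives $M\eta\leq\lambda_2\Delta+O_k(1)$. Hence $\log p\leq\gamma_k\log(m/t)+O_k(1)$, and the lemma follows because $t\geq s/(2h)$.
\end{proof}

\begin{lem}\label{limit}
The sequence $(\gamma_k)$ is strictly decreasing and tends to $e$.
\end{lem}

\begin{proof}
For $a\geq2$, the maximum in~\eqref{rec} is a strictly increasing function of $\lambda_{a+1}$ and is less than $1$. Replacing $k$ by $k+1$ thus lowers $\lambda_{k+1}$, and with it $\lambda_2$.

Let $\phi_a(\lambda)=(2+\lambda)/(a+1+\lambda)$. This is the mediant of $2/a$ and $\lambda/(1+\lambda)$, so it is at most the larger of them. Downward induction now gives $\lambda_a\leq\max\{2/a,\ 1/(k+2-a)\}$. For $2\leq a<\lfloor k/2\rfloor$ we therefore have $\lambda_{a+1}\leq2/(a+1)$, and so $\lambda_a=\phi_a(\lambda_{a+1})$.

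For $a\geq2$, let
\[
P_a=\int_0^1\frac{x^2(1-x)^{a-2}}{(a-2)!}\,e^x\,dx,\qquad W_a=\int_0^1\frac{x(1-x)^{a-2}}{(a-2)!}\,e^x\,dx.
\]
Then $W_a-P_a=(a-1)W_{a+1}$, and integration by parts gives $P_a=P_{a+1}+2W_{a+1}$. Hence the numbers $\lambda_a^*=P_a/W_a\in[0,1]$ satisfy $\lambda_a^*=\phi_a(\lambda_{a+1}^*)$, and $\lambda_2^*=e-2$. On $[0,1]$ we have $0\leq\phi_a'\leq(a-1)/(a+1)^2\leq1/8$. It follows that $|\gamma_k-e|=|\lambda_2-\lambda_2^*|\leq8^{\,2-\lfloor k/2\rfloor}$ for $k\geq4$.
\end{proof}

For the upper bound we follow~\cite{KS} in using linear independence over $\mathbb Q$ to keep edge and nonedge rank sums apart. When $k=1$, the cliques below are of the same kind as the type II cliques of that paper.

\begin{lem}\label{signs}
For $k\geq1$ we have $\mu(nK_{2k+2})=O_k\bigl(n^{k/(2k+1)}\bigr)$.
\end{lem}

\begin{proof}
Let $T$ be the set of vectors $\sigma\in\{-1,1\}^{2k+2}$ with coordinate sum $0$. Any two distinct coordinates agree in exactly $|T|k/(2k+1)$ of these vectors. Let $q=\lceil n^{1/|T|}\rceil$, and take real numbers $\alpha_{\sigma,\ell}$, for $\sigma\in T$ and $\ell\in[q]$, that are linearly independent over $\mathbb Q$. Label the $n$ cliques with distinct functions $\omega\colon T\to[q]$, and give the $i$th vertex of the clique $\omega$ the rank
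\[
\sum_{\sigma\in T}\sigma_i\,\alpha_{\sigma,\omega(\sigma)}.
\]
The edge between the $i$th and $j$th vertices of this clique has rank sum
\[
2\sum_{\sigma\in T:\ \sigma_i=\sigma_j}\sigma_i\,\alpha_{\sigma,\omega(\sigma)}.
\]
So there are at most $\binom{2k+2}2q^{|T|k/(2k+1)}=O_k(n^{k/(2k+1)})$ edge rank sums, and all their coefficients are even. A nonedge joins two cliques $\omega,\omega'$ with $\omega(\sigma)\neq\omega'(\sigma)$ for some $\sigma$, and the coefficient of $\alpha_{\sigma,\omega(\sigma)}$ in its rank sum is $\pm1$. Thus no nonedge has the rank sum of an edge, and short intervals around the edge rank sums form a model.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MainSmall}]
Let $m=\mu(nK_s)\geq1$. By Lemmas~\ref{reserve}$(ii)$ and~\ref{count}, we have $n\leq m+O_k(m^{\gamma_k})$, so $n^{1/\gamma_k}=O_k(m)$. By Lemma~\ref{signs}, $m\leq\mu(nK_{2k+2})=O_k(n^{k/(2k+1)})$. Since $G$ has an edge, Lemma~\ref{models}$(i)$ gives
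\[
m\leq\max\{1,2m-2\}\leq\Theta(G)\leq2m+1\leq3m.\qedhere
\]
\end{proof}

\section{Threshold numbers of $K_{s_1,\dots,s_n}$ and $K^c_{s_1,\dots,s_n}$}\label{sec-large}

Theorem~\ref{MainLarge} requires three more lemmas. A model with fewer colors than cliques has a proper clique, and Lemmas~\ref{chain} and~\ref{progression} show that such a clique forces many colors. Lemma~\ref{cube} gives the construction for part $(iii)$.

We also quote two results on the sumsets $A+B=\{a+b:a\in A,\ b\in B\}$.

\begin{thm}\label{additive}
Let $A$ and $B$ be finite nonempty sets of integers.
\begin{enumerate}[(i)]
\item \textup{(Pl\"unnecke~\cite{Pl}; see also~\cite{Pe})} If $|A+B|\leq K|B|$, then $|A+A|\leq K^2|B|$.
\item \textup{(Ruzsa~\cite{Ru1})} If $A$ is progression-free and $|A|=N$, then $|A+A|\geq c_0N\,(N/R(N))^{1/4}$, where $c_0>0$ is an absolute constant.
\end{enumerate}
\end{thm}

The first lemma is the analogue for colors of the familiar fact that $s$ distinct reals have at least $2s-3$ sums of two distinct elements.

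\begin{lem}\label{chain}
A proper clique on $s$ vertices uses at least $2s-3$ colors.
\end{lem}

\begin{proof}
List its vertices as $v_1,\dots,v_s$ in nondecreasing order of rank. The $2s-3$ edges
\[
v_1v_2,\ v_1v_3,\ \dots,\ v_1v_s,\ v_2v_s,\ \dots,\ v_{s-1}v_s
\]
have nondecreasing rank sums, and consecutive ones share a vertex. So their colors strictly increase.
\end{proof}

Much more can be said when the colors involved are reserved by other cliques.

\begin{lem}\label{progression}
In an $m$-model of $nK_s$, let $X$ be a set of at least two vertices of a proper clique. Suppose that every edge inside $X$ has a reserved color. Then there is a progression-free set $A\subseteq\mathbb Z$ with
\[
|X|/4\leq|A|\leq|X|\qquad\text{and}\qquad|A+A|\leq432\,m^2/|X|.
\]
\end{lem}

\begin{proof}
The \emph{depth} of an edge $uv$ is the distance from $r_u+r_v$ to the nearer endpoint of $I_{c(uv)}$; it is positive. For $x\in X$, let $\rho_x$ be the largest depth of an edge $xu$ with $u\in X$, attained at $u=u_x$. Let $U$ consist of $\lceil|X|/2\rceil$ vertices of $X$ with the largest values of $\rho_x$, and let $L=X\setminus U$, so that $|L|\geq|X|/3$. After multiplying all ranks and intervals by a positive constant, we may assume that
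\[
\rho_v\leq2\leq\rho_x\qquad\text{for all }v\in L\text{ and }x\in U.
\]
Applying~\eqref{private} to the edge $xu_x$, we find that
\begin{equation}\label{separated}
|r_w-r_x|\geq2\qquad\text{for all }x\in U\text{ and all vertices }w\notin\{x,u_x\}\text{ of }nK_s.
\end{equation}
Let $A=\{\lfloor r_x\rfloor:x\in U\}$. By~\eqref{separated}, each element of $A$ comes from at most two vertices of $U$. Hence $|X|/4\leq|A|\leq|X|$.

\begin{claim}
$A$ is progression-free.
\end{claim}

\begin{proof}[Proof of Claim]
Otherwise there are distinct $x,y,y'\in U$ with $\lfloor r_y\rfloor+\lfloor r_{y'}\rfloor=2\lfloor r_x\rfloor$, so that $|r_y+r_{y'}-2r_x|<2$. Let $zz'$ be the base of the improper clique that reserves $c(yy')$. By Lemma~\ref{reserve}$(i)$ and~\eqref{separated}, either $r_z\geq r_x+2$ or $r_{z'}\leq r_x-2$. Accordingly,
\[
r_y+r_{y'}<r_x+r_z<r_z+r_{z'}\qquad\text{or}\qquad r_z+r_{z'}<r_x+r_{z'}<r_y+r_{y'}.
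\]
In both cases the rank sum of a nonedge lies between the rank sums of two edges of the same color, which is impossible.
\end{proof}

It remains to bound $|A+A|$. For an integer $\xi$, let $f(\xi)$ be the number of intervals $I_i$ with an endpoint in $[\xi-2,\xi+4)$. Each endpoint is counted for six integers, so $\sum_\xi f(\xi)\leq12m$. For $j\geq1$, let $B_j$ be the set of integers that equal $\lfloor r_v\rfloor$ for at least $j$ vertices $v\in L$. Then $\sum_j|B_j|=|L|$.

Let $\xi=\lfloor r_x\rfloor+b$, where $x\in U$ and $b\in B_j$. The edges $xv$ with $v\in L$ and $\lfloor r_v\rfloor=b$ have rank sums in $[\xi,\xi+2)$ and depths at most $\rho_v\leq2$. Their colors are distinct since the clique is proper. Thus $f(\xi)\geq j$ for all $\xi\in A+B_j$, and consequently
\[
\sum_j|A+B_j|\leq\sum_\xi f(\xi)\leq12m.
\]
Some nonempty $B_j$ therefore satisfies $|A+B_j|\leq(12m/|L|)\,|B_j|$. By Theorem~\ref{additive}$(i)$,
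\[
|A+A|\leq\Bigl(\frac{12m}{|L|}\Bigr)^2|B_j|\leq\frac{144\,m^2}{|L|}\leq\frac{432\,m^2}{|X|}.\qedhere
\]
\end{proof}

In the opposite direction, a proper clique whose ranks form a cube can coexist with one improper clique for each of its colors. The construction combines a small shift of the ranks, as in~\cite{KS}, with Behrend's use of strict convexity~\cite{B}.

\begin{lem}\label{cube}
If $d\geq2$ and $n>3^d-2^d$, then $\mu(nK_{2^d})\leq n-1$.
\end{lem}

\begin{proof}
By Lemma~\ref{models}$(ii)$, it is enough to treat $n=3^d-2^d+1$. Let $S=\{0,1,2\}^d\setminus\{0,2\}^d$, so that $|S|=n-1$. Fix an injective $\mathbb Q$-linear map $\psi\colon\mathbb Q^d\to\mathbb R$ and a small $\varepsilon>0$. Give the vertices of one clique the ranks $\psi(a)$ for $a\in\{0,1\}^d$. Index the other cliques by $S$, and give every vertex of the clique $y\in S$ the rank $\frac12(\psi(y)+\varepsilon\|y\|^2)$, where $\|\cdot\|$ is the Euclidean norm. Every edge rank sum is then an endpoint of one of the disjoint intervals
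\[
J_y=[\psi(y),\ \psi(y)+\varepsilon\|y\|^2],\qquad y\in S.
\]

Each rank sum has the form $\psi(w)+O(\varepsilon)$, with $w$ in a fixed finite subset of $\mathbb Q^d$. For small $\varepsilon$, it can lie in $J_y$ only if $w=y$. For a nonedge meeting the first clique, $w=a+y'/2$ with $y'\in S$. This is not an integer vector, so $w\notin S$. For a nonedge between cliques $y'\neq y''$, we have $w=(y'+y'')/2$, and the rank sum is
\[
\psi(w)+\varepsilon\,\frac{\|y'\|^2+\|y''\|^2}2>\psi(w)+\varepsilon\|w\|^2.
\]
Hence the $n-1$ intervals $J_y$ contain no nonedge rank sum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MainLarge}]
Let $G=K^c_{s_1,\dots,s_n}$. Applying Lemma~\ref{models}$(ii)$ repeatedly, starting from the graph with no vertices, we see that a disjoint union of $j$ cliques has a $j$-model. The same lemma then gives $\Theta(G)\leq2n-1$ and $\Theta(G^c)\leq2n-2$. As $nK_s$ is an induced subgraph of $G$, Lemma~\ref{models}$(i)$ yields
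\begin{equation}\label{sandwich}
2\mu(nK_s)-1\leq\Theta(G)\leq2n-1,\qquad2\mu(nK_s)-2\leq\Theta(G^c)\leq2n-2.
\end{equation}

$(i)$ We take $C\geq3$, so that either hypothesis implies $s\geq3$. Suppose that~\eqref{formula} fails. By~\eqref{sandwich}, $nK_s$ has an $(n-1)$-model. Let $p$ be its number of proper cliques. By Lemma~\ref{reserve}$(ii)$, exactly $n-p$ colors are reserved. So $p\geq1$, and exactly $p-1$ colors are unreserved. Lemma~\ref{chain} gives $2s-3\leq n-1$, which rules out $s\geq(n+3)/2$ and shows that $K=n/s\geq1$.

All implied constants in the rest of this part are absolute. By Lemma~\ref{count} with $k=1$, we have $p=O(K^3)$. In a proper clique, the edges of unreserved colors form a graph of maximum degree at most $p-1$. This graph has an independent set $X$ with $|X|\geq s/p$, so that $n/|X|=O(K^4)$. We claim that
\begin{equation}\label{roth}
n/R(n)=O(K^{36}).
\end{equation}
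This is clear if $|X|=1$. Otherwise, let $A$ be given by Lemma~\ref{progression} and put $N=|A|$. Then $N\leq|X|\leq n$ and $n/N=O(K^4)$. By Theorem~\ref{additive}$(ii)$ and $R(N)\leq R(n)$,
\[
c_0N\Bigl(\frac N{R(n)}\Bigr)^{1/4}\leq|A+A|\leq\frac{432\,n^2}N.
\]
Hence $n/R(n)=O((n/N)^9)$, which proves~\eqref{roth}. But~\eqref{roth} says that $s=O\bigl(n(R(n)/n)^{1/36}\bigr)$, and this rules out the second hypothesis when $C$ is large enough.

$(ii)$ By Lemma~\ref{limit}, we can fix $k$ with $(1/e-\varepsilon)\gamma_k<1$. For large $n$ we have $s\geq2k+1$. Since $m=\mu(nK_s)\leq n$, Lemmas~\ref{reserve}$(ii)$ and~\ref{count} give
\[
n-m=O_k\bigl((n/s)^{\gamma_k}\bigr)=o(n).
\]
Now apply~\eqref{sandwich}.

$(iii)$ Let $d=\lfloor\log_3n\rfloor\geq2$. Then $s_i\leq2^d$ for all $i$, and $n-2>3^d-2^d$. By Lemma~\ref{cube}, any $n-1$ cliques of $G$ have an $(n-2)$-model, and any $n-2$ of them have an $(n-3)$-model. Lemma~\ref{models}$(ii)$ gives $\Theta(G)\leq2n-3$ and $\Theta(G^c)\leq2n-4$.
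\end{proof}

\section{Concluding Remarks}\label{sec-conclusion}

For fixed $s\geq5$ we have narrowed the order of $\Theta(K_{n\times s})$, but the exact value asked for in~\cite{KS} is still unknown, and so is the exponent. The first open case of the following question is $s=5$, where the gap is between $4/11$ and $2/5$.

\begin{prob}
For $s\in\{2k+1,2k+2\}$, does $\Theta(K_{n\times s})$ have order $n^{k/(2k+1)}$?
\end{prob}

Let $s(n)$ be the least $s$ with $\Theta(K_{n\times s})=2n-2$. Theorem~\ref{MainLarge} shows that, for $n\geq9$,
\[
\tfrac12n^{\log_32}<s(n)\leq\bigl\lceil Cn\exp\bigl(-c(\log n)^{1/9}\bigr)\bigr\rceil.
\]
Our proof of the upper bound cannot save a power of $n$, because $R(n)=n^{1-o(1)}$ by~\cite{B}.

\begin{prob}
Is there a $\delta>0$ such that $s(n)\leq n^{1-\delta}$ for all large $n$?
\end{prob}

\end{document}
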